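\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Xfv}{\mathfrak{X}}
\newcommand{\Xorbit}{\mathbb{O}}
\newcommand{\Norbit}{\mathfrak{O}}
\newcommand{\condir}{\mathcal{D}}
\newcommand{\flag}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\shape}{shape}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On the Steinberg maps of type AIII]{On the Steinberg maps of type AIII and a poset of points in the plane}
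\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $K=\GL_p(\C)\times\GL_q(\C)$ has finitely many orbits on
$\mathrm{Gr}(\C^{p+q},r)\times\mathrm{Fl}(\C^p)\times\mathrm{Fl}(\C^q)$.
Fresse and Nishiyama attached two nilpotent $K$-orbits to each of them, and computed these from the Robinson--Schensted shapes of four bijections.

We give a short proof of their theorem. The conormal space of an orbit is the space of strictly triangular matrices on a poset, and the four bijections are four subposets of it. Both Steinberg maps then follow from one rank formula. The only external input in its proof is Greene's theorem on monotone subsequences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A double flag variety of type AIII}

Let $V=V^+\oplus V^-$ be a complex vector space, where $V^+$ has basis $e_{1^+},\ldots,e_{p^+}$ and $V^-$ has basis $e_{1^-},\ldots,e_{q^-}$. This paper concerns the diagonal action of $K=\GL(V^+)\times\GL(V^-)$ on
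\[
\Xfv=\mathrm{Gr}(V,r)\times\mathrm{Fl}(V^+)\times\mathrm{Fl}(V^-),
\]
the product of a Grassmannian and two varieties of complete flags.

In \cite{FN1}, Fresse and Nishiyama introduced two maps $\Phi_\fk,\Phi_\fs$ from $\Xfv/K$ to sets of nilpotent $K$-orbits, and computed them on the orbits given by partial permutations when $p=q=r$. Partial permutations of any size were studied by Singh \cite{Singh}. The computation on all orbits is the main theorem of \cite{FN2}; see also the survey \cite{FN3}.

The proof in \cite[\S4]{FN2} writes a conormal vector as a matrix with $6\times 6$ blocks. It has one argument for $\Phi_\fk$, a second for the even powers needed for $\Phi_\fs$, and a third for the odd powers. The third compares block expansions of powers in three spaces of matrices. Each case finally rests on a theorem of Steinberg \cite{Steinberg}.

We treat all the cases at once, through two observations.
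\begin{itemize}
\item The conormal space of an orbit is the space of strictly triangular matrices on a poset $P$ of points in the plane (Lemma \ref{L-conormal}).
\item Any product of $n$ blocks of a conormal vector is, up to sign and zero rows and columns, the $n$th power of the restriction of this matrix to a subposet of $P$ (Lemma \ref{L-product}).
\end{itemize}
The resulting formula (Theorem \ref{T-rank}) contains the theorem of Fresse and Nishiyama (Theorem \ref{T-main}). We use no result of \cite{FN1,FN2}. Since Steinberg's theorem on shapes is a special case of Theorem \ref{T-main}, we also include a proof of it, from Greene's theorem.

\subsection{Conormal spaces and the two maps}
\label{S-maps}

For $x\in\gl(V)$ and signs $\delta,\eps\in\{+,-\}$, let $x_{\delta\eps}:V^\eps\to V^\delta$ be the corresponding block of $x$. The Cartan decomposition $\gl(V)=\fk\oplus\fs$ splits $x$ into
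\[
x_\fk=\begin{pmatrix}x_{++}&0\\0&x_{--}\end{pmatrix}
\quad\text{and}\quad
x_\fs=\begin{pmatrix}0&x_{+-}\\x_{-+}&0\end{pmatrix}.
\]
Let $\flag_0^\pm$ be the flags defined by our bases. Each $K$-orbit $\Xorbit\subset\Xfv$ contains a point $(W,\flag_0^+,\flag_0^-)$, and the trace form identifies the conormal space at this point with
\begin{equation}
\label{E-D}
\condir=\{x\in\gl(V):\im x\subset W\subset\ker x,\ \ x_{++},x_{--}\text{ strictly upper triangular}\}.
\end{equation}
The \emph{symmetrized Steinberg map} $\Phi_\fk$ sends $\Xorbit$ to the dense $K$-orbit of $K\cdot\{x_\fk:x\in\condir\}$. The \emph{exotic Steinberg map} $\Phi_\fs$ sends it to the dense $K$-orbit of $K\cdot\{x_\fs:x\in\condir\}$. To compute them, it suffices to find orbits which contain $x_\fk$ and $x_\fs$ for \emph{general} $x$, that is, for all $x$ in a dense open subset of $\condir$.

We label nilpotent orbits as usual (see \cite{CM}). Write $\#\lambda_{\le n}$ for the total size of the first $n$ columns of a Young diagram $\lambda$. For a signed Young diagram $\Lambda$, write $\#\Lambda_{\le n}(\eps)$ for the number of signs $\eps$ in these columns.
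\begin{itemize}
\item The orbit $\Norbit_{\lambda,\mu}\subset\fk$ consists of the $y$ with $\dim\ker y_{++}^n=\#\lambda_{\le n}$ and $\dim\ker y_{--}^n=\#\mu_{\le n}$ for all $n\ge1$. Here $\lambda\vdash p$ and $\mu\vdash q$.
\item The orbit $\Norbit_\Lambda\subset\fs$ consists of the $y$ with $\dim(V^\eps\cap\ker y^n)=\#\Lambda_{\le n}(\eps)$ for all $n\ge1$ and both signs $\eps$. Here $\Lambda$ has signature $(p,q)$.
\end{itemize}

\section{Main results}

\subsection{Combinatorial notation on marked graphs}
\label{S-notation}

Following \cite{FN2}, consider a graph $\omega$ on the vertices $1^+,\ldots,p^+,1^-,\ldots,q^-$ whose edges are disjoint and join vertices of opposite signs. Each isolated vertex is declared either \emph{marked} or \emph{free}, and the edges and marked vertices number $r$ in total. Put
\[
[\omega]=\langle\, e_v:v\text{ marked};\ \ e_{i^+}+e_{j^-}:\{i^+,j^-\}\text{ an edge}\,\rangle,
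\qquad
\Xorbit_\omega=K\cdot([\omega],\flag_0^+,\flag_0^-),
\]
and let $\condir_\omega$ be the space \eqref{E-D} for $W=[\omega]$. Every $K$-orbit is some $\Xorbit_\omega$; we recall why in Section \ref{S-remarks}.

\medskip
\noindent\textbf{The four bijections.}
Let the edges be $\{\sigma(j)^+,j^-\}$, where $\sigma$ is a bijection from $\{j_1<\dots<j_k\}$ to $\{i_1<\dots<i_k\}$. List the labels of the other vertices as follows:
\[
\begin{array}{c|cc}
 &\text{marked}&\text{free}\\ \hline
+&\ell_1<\dots<\ell_s&\ell'_1<\dots<\ell'_{s'}\\
-&m_1<\dots<m_t&m'_1<\dots<m'_{t'}
\end{array}
\]
We also write $s_+=s$ and $s_-=t$. In two-line notation, set
\begin{align*}
w_{++}&=\left(\begin{array}{ccc|ccc|ccc}
1&\cdots&s&s+1&\cdots&s+k&s+k+1&\cdots&p\\
\ell_s&\cdots&\ell_1&\sigma(j_1)&\cdots&\sigma(j_k)&\ell'_{s'}&\cdots&\ell'_1
\end{array}\right),\\
w_{--}&=\left(\begin{array}{ccc|ccc|ccc}
1&\cdots&t&t+1&\cdots&t+k&t+k+1&\cdots&q\\
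m_t&\cdots&m_1&\sigma^{-1}(i_1)&\cdots&\sigma^{-1}(i_k)&m'_{t'}&\cdots&m'_1
\end{array}\right),\\
w_{-+}&=\left(\begin{array}{ccc|ccc|ccc}
m_1&\cdots&m_t&j_1&\cdots&j_k&q+1&\cdots&q+s'\\
-1&\cdots&-t&\sigma(j_1)&\cdots&\sigma(j_k)&\ell'_{s'}&\cdots&\ell'_1
\end{array}\right),\\
w_{+-}&=\left(\begin{array}{ccc|ccc|ccc}
\ell_1&\cdots&\ell_s&i_1&\cdots&i_k&p+1&\cdots&p+t'\\
-1&\cdots&-s&\sigma^{-1}(i_1)&\cdots&\sigma^{-1}(i_k)&m'_{t'}&\cdots&m'_1
\end{array}\right).
\end{align*}
These are the bijections $w_{\fk,+}$, $w_{\fk,-}$, $w_{\fs,+}$, $w_{\fs,-}$ of \cite{FN2}, in this order. For a bijection $w$ between finite sets of integers, $\shape(w)$ is the common shape of its two Robinson--Schensted tableaux.

\medskip
\noindent\textbf{The poset.}
Let $P$ be the set of connected components of $\omega$, and let $\bar v\in P$ be the component of the vertex $v$. We give each $\alpha\in P$ two coordinates $(\alpha^+,\alpha^-)$:
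\[
\begin{array}{c|c|c|c|c}
\text{edge }\{i^+,j^-\}&i^+\text{ marked}&j^-\text{ marked}&i^+\text{ free}&j^-\text{ free}\\ \hline
(i,j)&(i,0)&(0,j)&(i,\infty)&(\infty,j)
\end{array}
\]
Declare $\alpha<\beta$ if $\alpha^+<\beta^+$ and $\alpha^-<\beta^-$. Both inequalities being strict,
\begin{equation}
\label{E-extremal}
\text{marked vertices are minimal in $P$, and free vertices are maximal in $P$.}
\end{equation}
For signs $\delta,\eps$, we consider the subposet
\[
P_{\delta\eps}=\{\text{marked vertices of sign }\delta\}\cup\{\text{edges}\}\cup\{\text{free vertices of sign }\eps\}.
\]

\subsection{Formulas for the Steinberg maps}

Here is the theorem to be proved.

\begin{theorem}[{Fresse--Nishiyama \cite[Theorem 2.5]{FN2}}]
\label{T-main}
Let $\lambda,\mu,\lambda',\mu'$ be the shapes of $w_{++}$, $w_{--}$, $w_{-+}$, $w_{+-}$, respectively.
\begin{enumerate}
\item We have $\Phi_\fk(\Xorbit_\omega)=\Norbit_{\lambda,\mu}$.
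\item We have $\Phi_\fs(\Xorbit_\omega)=\Norbit_\Lambda$, where, for all $n\ge1$,
\[
\big(\#\Lambda_{\le n}(+),\ \#\Lambda_{\le n}(-)\big)=
\begin{cases}
(\#\lambda_{\le n},\ \#\mu_{\le n})&\text{if $n$ is even},\\
(s-t+\#\lambda'_{\le n},\ t-s+\#\mu'_{\le n})&\text{if $n$ is odd}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

Parts (1) and (2) are the cases of constant and of alternating signs in the next statement. Both theorems are proved in Section \ref{S-proof}.

\begin{theorem}
\label{T-rank}
Let $x\in\condir_\omega$ be general. For every $n\ge1$ and every sequence of signs $\delta=\eps_0,\eps_1,\ldots,\eps_n=\eps$, we have
\[
\dim\ker\big(x_{\eps_0\eps_1}x_{\eps_1\eps_2}\cdots x_{\eps_{n-1}\eps_n}:V^\eps\to V^\delta\big)
=s_\eps-s_\delta+\#\shape(w_{\delta\eps})_{\le n}.
\]
\end{theorem}

\begin{example}
\label{Ex}
Take the graph of \cite[Example 2.1]{FN2}. It has $(p,q)=(5,3)$, edges $\{4^+,1^-\}$ and $\{2^+,3^-\}$, and marks at $5^+$ and $2^-$. Thus
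\[
P=\{(5,0),\ (0,2),\ (4,1),\ (2,3),\ (1,\infty),\ (3,\infty)\},
\]
with order generated by $(0,2)<(2,3)<(3,\infty)$ and $(0,2)<(1,\infty)$. The four shapes are $\lambda=(2,1,1,1)$, $\mu=(2,1)$, $\lambda'=(3,1,1)$, $\mu'=(1,1,1)$. So $\Lambda$ has two rows ${-}{+}$, three rows $+$, and one row $-$.
\end{example}

\begin{remark}
The four bijections, and the plan of applying Steinberg's theorem to them, are due to Fresse and Nishiyama. They also encode edges and marks by $(i,j)$, $(i,0)$, $(0,j)$ in their study of orbit closures \cite[\S3.3]{FN2}. Our addition of boundary points is close in spirit to \cite{Singh}, where a partial permutation matrix is enlarged so that the Robinson--Schensted--Knuth correspondence applies. Generic matrices on posets go back to Gansner \cite{Gansner} and Saks \cite{Saks}. Our contribution is the description of the whole of $\condir_\omega$ by the single poset $P$, and its use in Lemma \ref{L-product}.
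\end{remark}

\section{On the poset of a bijection}

Let $w$ be a bijection between finite sets of integers. Let $P(w)$ be the set of columns of its two-line array, where one column is less than another if both its entries are less. Chains and antichains of $P(w)$ are the increasing and decreasing subsequences of $w$.

\subsection{The four subposets}

\begin{lemma}
\label{L-posets}
The posets $P(w_{\delta\eps})$ and $P_{\delta\eps}$ are isomorphic.
\end{lemma}

\begin{proof}
The three groups of columns of $w_{\delta\eps}$ list the marked vertices of sign $\delta$, the edges, and the free vertices of sign $\eps$. The first group is an antichain in both posets, and so is the third. For any other pair of columns, the bottom entries compare as the coordinates $\alpha^{\eps}$ do, and the top entries compare as the coordinates $\alpha^{-\eps}$ do. Indeed, in each row the array keeps the order of the vertex labels, puts its smallest entries in place of $0$, and puts its largest entries in place of $\infty$.
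\end{proof}

\subsection{A review of Steinberg's theorem}

For a finite poset $Q$, let $\fn(Q)$ be the space of complex $Q\times Q$ matrices $z$ such that $z_{\alpha\beta}=0$ unless $\alpha<\beta$. These act on the space $\C^Q$ with basis $(e_\alpha)_{\alpha\in Q}$.

The proposition below is the result of \cite{Steinberg} that is quoted in \cite{FN2}. It is also a case of the theorem of Gansner and Saks; see \cite[\S6]{BF}. A reader who grants it may go on to Section \ref{S-proof}. We deduce it from Greene's theorem \cite{Greene}: \emph{the largest size of a union of $d$ chains (resp., antichains) of $P(w)$ is the total size of the first $d$ rows (resp., columns) of $\shape(w)$.}

\begin{proposition}
\label{P-Steinberg}
Let $Q=P(w)$ and $\nu=\shape(w)$. A general $z\in\fn(Q)$ satisfies $\rank z^n=\#Q-\#\nu_{\le n}$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Both sides vanish for $n\ge\#Q$, and maximal rank is an open condition. So we fix $n$ and show that the maximum of $\rank z^n$ on $\fn(Q)$ is $\#Q-\#\nu_{\le n}$.

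Suppose that $\nu$ has $d$ rows longer than $n$. Choose $d$ disjoint chains of total size $\nu_1+\dots+\nu_d$. Let $z$ act as one Jordan block along each chain, and as zero elsewhere. Then $\rank z^n\ge\nu_1+\dots+\nu_d-dn=\#Q-\#\nu_{\le n}$.

Conversely, let $z\in\fn(Q)$ be arbitrary. Choose a union $A$ of $n$ antichains with $\#A=\#\nu_{\le n}$, and let $h(\beta)$ be the largest size of a chain in $\{\alpha\in A:\alpha<\beta\}$. Then $h\le n$ on $Q$ and $h<n$ on $A$. Moreover $\alpha<\beta$ implies $h(\alpha)\le h(\beta)$, strictly if $\alpha\in A$. Hence the spaces
\[
F_i=\langle e_\beta:h(\beta)<i\rangle,\qquad G_i=\langle e_\beta:h(\beta)=i,\ \beta\notin A\rangle
\]
satisfy $\C^Q=F_n+G_n$, $zF_{i+1}\subset F_i+G_i$, and $F_0=0$. It follows that $\im z^n\subset G_0+zG_1+\dots+z^nG_n$, and this sum has dimension at most $\#Q-\#A$.
\end{proof}

\section{Calculation of the Steinberg maps}
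\label{S-proof}

\subsection{The conormal space}

We identify signs with $\pm1$, and write $\sgn(v)$ for the sign of a vertex $v$.

\begin{lemma}
\label{L-conormal}
The formula $x_{uv}=\sgn(v)\,z_{\bar u\bar v}$, for vertices $u,v$, defines a linear isomorphism $z\mapsto x$ from $\fn(P)$ onto $\condir_\omega$.
\end{lemma}

\begin{proof}
The inclusion $\im x\subset[\omega]$ says that the rows of $x$ are zero at free vertices and equal at the two ends of each edge. The inclusion $[\omega]\subset\ker x$ says that the columns are zero at marked vertices and opposite at the two ends of each edge. Together they say that $x_{uv}=\sgn(v)z_{\bar u\bar v}$ for a unique $P\times P$ matrix $z$, and that $z_{\alpha\beta}\ne0$ implies
\begin{enumerate}
\item[(i)] $\alpha$ is not free and $\beta$ is not marked.
\end{enumerate}
The blocks $x_{++},x_{--}$ are then strictly upper triangular if and only if $z_{\alpha\beta}\ne0$ implies
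\begin{enumerate}
\item[(ii)] $\alpha^\eps<\beta^\eps$ whenever both $\alpha$ and $\beta$ contain a vertex of sign $\eps$.
\end{enumerate}
By \eqref{E-extremal}, $\alpha<\beta$ implies (i) and (ii). Conversely, assume (i) and (ii). If $\alpha$ has no vertex of sign $\eps$, then (i) gives $\alpha^\eps=0<\beta^\eps$. If $\beta$ has none, then (i) gives $\alpha^\eps<\infty=\beta^\eps$. Hence $\alpha<\beta$.
\end{proof}

\subsection{Products of blocks}

For $z\in\fn(P)$ and $Q\subset P$, let $z_Q\in\fn(Q)$ be the submatrix with rows and columns in $Q$.

\begin{lemma}
\label{L-product}
Let $x\in\condir_\omega$ correspond to $z\in\fn(P)$. For $n\ge1$ and any signs $\delta=\eps_0,\eps_1,\ldots,\eps_n=\eps$, we have
\[
\rank\big(x_{\eps_0\eps_1}\cdots x_{\eps_{n-1}\eps_n}\big)=\rank\,(z_{P_{\delta\eps}})^n.
\]
\end{lemma}

\begin{proof}
Index the bases of $V^+$ and $V^-$ by $P_{++}$ and $P_{--}$ through $v\mapsto\bar v$, and extend both products by zero to $P\times P$ matrices. Apart from a global sign $\eps_1\cdots\eps_n$ in the first, the $(\alpha,\beta)$ entry of each is a sum
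\[
\sum_{\alpha=\alpha_0<\alpha_1<\dots<\alpha_n=\beta}z_{\alpha_0\alpha_1}\cdots z_{\alpha_{n-1}\alpha_n}.
\]
For the first product, the chains are subject to $\alpha_i\in P_{\eps_i\eps_i}$ for all $i$. For the second, they are subject to $\alpha_i\in P_{\delta\eps}$ for all $i$.

By \eqref{E-extremal}, in any such chain $\alpha_0$ is not free, $\alpha_n$ is not marked, and the other terms are edges. So the two constraints say the same thing: $\alpha_0$ is an edge or has sign $\delta$, and $\alpha_n$ is an edge or has sign $\eps$. The two matrices are therefore equal up to sign.
\end{proof}

\subsection{Proof of Theorems \ref{T-rank} and \ref{T-main}}

\begin{proof}[Proof of Theorem \ref{T-rank}]
By Lemma \ref{L-conormal}, the four linear maps $\condir_\omega\to\fn(P_{\delta\eps})$, $x\mapsto z_{P_{\delta\eps}}$, are surjective. So for general $x$ all four images are general. Lemmas \ref{L-product} and \ref{L-posets} and Proposition \ref{P-Steinberg} then give
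\[
\rank\big(x_{\eps_0\eps_1}\cdots x_{\eps_{n-1}\eps_n}\big)=\#P_{\delta\eps}-\#\shape(w_{\delta\eps})_{\le n}.
\]
Since $\dim V^\eps-\#P_{\delta\eps}=s_\eps-s_\delta$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
On $V^\eps$, the power $x_\fk^n$ is the product of $n$ blocks with constant signs. The power $x_\fs^n$ is the product with alternating signs, for which $\delta=(-1)^n\eps$. Both vanish for large $n$ by Lemma \ref{L-product}, so $x_\fk$ and $x_\fs$ are nilpotent. For general $x\in\condir_\omega$, Theorem \ref{T-rank} gives the dimensions of their kernels on $V^\eps$, and these are the numbers in (1) and (2). By Section \ref{S-maps}, they determine $\Phi_\fk(\Xorbit_\omega)$ and $\Phi_\fs(\Xorbit_\omega)$.
\end{proof}

\subsection{Further remarks}
\label{S-remarks}

(a) The orbits $\Xorbit_\omega$ exhaust $\Xfv/K$ \cite[Theorem 2.2\,(1)]{FN2}. This was not used above, but it shows that Theorem \ref{T-main} describes the two maps everywhere, so we give a direct argument.

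Let $(W,\flag^+,\flag^-)\in\Xfv$. Put $W^\pm=W\cap V^\pm$, and let $U^\pm$ be the projection of $W$ to $V^\pm$. Then $W/(W^+\oplus W^-)$ is the graph of an isomorphism $U^-/W^-\to U^+/W^+$. The flag $\flag^\pm$ induces complete flags on $W^\pm$, $U^\pm/W^\pm$, and $V^\pm/U^\pm$. Choose unordered bases adapted to these six flags so that the two middle bases match under the isomorphism. This is possible because two flags of one space have a common adapted basis.

Lift each basis vector to a vector of $W^\pm$, $U^\pm$, or $V^\pm$, respectively, lying in the smallest possible member of $\flag^\pm$. The lifts form a basis of $V^\pm$. It is adapted to $\flag^\pm$, since the dimension of a member of $\flag^\pm$ is the sum of the dimensions of the three subspaces it induces. Finally, $W$ is spanned by the bases of $W^\pm$ and the sums of lifts of matching vectors. So $W$ has the form $[\omega]$ in these bases.

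\smallskip
(b) The codimension of an orbit is the dimension of its conormal space. Lemma \ref{L-conormal} therefore also gives
\[
\operatorname{codim}_\Xfv\Xorbit_\omega=\#\{(\alpha,\beta)\in P\times P:\alpha<\beta\},
\]
an alternative to the dimension formula of \cite[Theorem 2.2\,(2)]{FN2}. In Example \ref{Ex}, the codimension is $4$.

\begin{thebibliography}{99}

\bibitem{BF} T. Britz and S. Fomin, \emph{Finite posets and Ferrers shapes}, Adv. Math. \textbf{158} (2001), 86--127.

\bibitem{CM} D. H. Collingwood and W. M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

\bibitem{FN1} L. Fresse and K. Nishiyama, \emph{A generalization of Steinberg theory and an exotic moment map}, Int. Math. Res. Not. IMRN (2022); arXiv:1904.13156.

\bibitem{FN2} L. Fresse and K. Nishiyama, \emph{On generalized Steinberg theory for type AIII}, Algebr. Comb. \textbf{6} (2023), no.~1, 165--195. Numbering refers to arXiv:2103.08460.

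\bibitem{FN3} L. Fresse and K. Nishiyama, \emph{Overview on the theory of double flag varieties for symmetric pairs}, arXiv:2309.17085.

\bibitem{Gansner} E. R. Gansner, \emph{Acyclic digraphs, Young tableaux and nilpotent matrices}, SIAM J. Algebraic Discrete Methods \textbf{2} (1981), 429--440.

\bibitem{Greene} C. Greene, \emph{An extension of Schensted's theorem}, Adv. Math. \textbf{14} (1974), 254--265.

\bibitem{Saks} M. Saks, \emph{Duality properties of finite set systems}, Ph.D. thesis, MIT, 1980.

\bibitem{Singh} R. Singh, \emph{A Robinson--Schensted correspondence for partial permutations}, arXiv:2010.13918.

\bibitem{Steinberg} R. Steinberg, \emph{An occurrence of the Robinson--Schensted correspondence}, J. Algebra \textbf{113} (1988), 523--528.

\end{thebibliography}

\end{document}
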